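\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\iso}{{\rm iso}}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\partno}[1]{\vspace{1cm}\noindent{\bf #1.}}

\begin{document}

\begin{center}
{\large\bf On an Energy Bound for the Polaron}

\vspace{0.3cm}
{\large\bf Beyond the Best Quadratic Approximation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}

\begin{abstract}
\noindent
Feynman's upper bound on the polaron ground-state energy hardly changes when
the most general quadratic trial action is used. An improved inequality is
proved which contains the second cumulant of the action. At every coupling
$\alpha$, more than two thirds of the second-order correction to the best
quadratic approximation can be included without losing the bound property.
In particular, the exact energy always lies at least $\alpha^2/2500$ below
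the best quadratic value. This margin exceeds the whole gain of that
approximation over Feynman's result at every tabulated coupling. The full
bound is exact through order $\alpha^2$ at weak coupling, and it raises the
strong-coupling coefficient from $0.10610$ to more than $0.10746$. The proof
switches on the interaction at fixed two-point function and uses the fact
that the path measure is a mixture of Gaussians.
\end{abstract}

\vspace{0.5cm}
PACS number(s): 71.38.Fp, 03.65.Db

\partno{1}
Once the phonons are eliminated, the ground-state energy of an electron in a
polar crystal is given by an average over Wiener paths \cite{Fey,DV},
\be
E_0=-\lim_{\beta\to\infty}\frac1\beta\ln\bigl\langle e^{U}\bigr\rangle_W\,,
\qquad
U=\frac{\alpha}{\sqrt2}\int_0^\beta\! dt\int_0^t\! dt'\,
\frac{e^{-(t-t')}}{|{\bf x}(t)-{\bf x}(t')|}\,.
\label{E0}
\ee
Feynman obtained an upper bound $E_0^F$ from Jensen's inequality and a
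quadratic trial action with exponential memory. Adamowski {\it et al.}\
\cite{AGL} and Saitoh \cite{Sai} allowed an arbitrary memory, which gives the
best quadratic bound $E_0^\iso$. Rosenfelder and Schreiber \cite{RS} computed
it for $1\le\alpha\le15$. They found it to be at most $0.15\,\%$ below
$E_0^F$, and showed that anisotropic terms do not help. Monte Carlo energies
\cite{Hahn} are about $2\,\%$ lower at intermediate coupling. The deficit is
also visible in the limits
\be
E_0=-\alpha-a\,\alpha^2+\ldots\quad(\alpha\to0)\,,\qquad
E_0=-\bar a\,\alpha^2+\ldots\quad(\alpha\to\infty)\,.
\label{limits}
\ee
The exact coefficients are $a=0.0159196$ and $\bar a=0.108513$, whereas
$a_\iso=0.0125978$ and $\bar a_\iso=1/(3\pi)=0.106103$ \cite{RS}.

There have been two ways to do better. One is to add the next term of the
cumulant expansion, as done by Marshall and Mills \cite{MM} and by Lu and
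Rosenfelder \cite{LuRo} (see also Ref.~\cite{GaEf}). This lowers the energy
at the percent level, but the result is not known to be a bound. The other is
to use different trial states. Larsen's state \cite{Lar} is suited to small
$\alpha$. Pekar's is suited to large $\alpha$, where two terms of the
expansion are now established \cite{DV,LT,BS,MMS}. Luttinger and Lu \cite{LL}
introduced non-quadratic trial potentials, and De Filippis {\it et al.}\
\cite{DeF} optimized a wave function numerically and reported energies below
$E_0^F$ at all couplings. We know of no proof that a definite amount can be
gained over $E_0^\iso$ at every $\alpha$, nor that a fixed part of the second
cumulant preserves the bound.

This Letter proves both statements. Two known tools are used. The first is the
representation of the polaron measure as a mixture of Gaussians, due to
Mukherjee and Varadhan \cite{MV} and since applied to the effective mass
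\cite{BP,Sel}. The second is the Legendre transformation at fixed two-point
function of Luttinger and Ward \cite{LW}, in the finite-dimensional form of
Lin and Lindsey \cite{LiLi}. The new step is a differential inequality which
results from combining them. The nomenclature follows Ref.~\cite{RS}.

\partno{2}
A quadratic trial action is specified by its profile function $A(E)$. The
Cartesian components of the velocity are then independent Gaussian processes
with spectral density $1/A(E)$. An increment of one component over a time
$\sigma$ has as its variance the pseudotime
\be
R(\sigma)\equiv\mu^2(\sigma)=\frac2\pi\int_0^\infty\! dE\,
\frac{1-\cos E\sigma}{E^2A(E)}\,.
\label{R}
\ee
With $h(x)=x-1-\ln x$, the usual variational energy is
\be
{\cal E}[A]=\frac3{2\pi}\int_0^\infty\! dE\;h\Bigl(\frac1{A(E)}\Bigr)
-\frac{\alpha}{\sqrt\pi}\int_0^\infty\! d\sigma\,\frac{e^{-\sigma}}{\mu(\sigma)}
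\equiv\Omega+V\,.
\label{Evar}
\ee
Replacing $A$ by $\max(A,1)$ raises neither term. We therefore consider
measurable $A\ge1$ with $\Omega<\infty$. No linear functional of the path
then has a larger variance than under the Wiener measure; in particular
$R(\sigma)\le|\sigma|$. The variational equation reads $\tilde A=A$, where
\be
\tilde A(E)=1+\frac{2\alpha}{3\sqrt\pi}\int_0^\infty\! d\sigma\,
\frac{e^{-\sigma}}{\mu^3(\sigma)}\,\frac{1-\cos E\sigma}{E^2}\,.
\label{Atilde}
\ee

The increments over $(0,\sigma)$ and $(\tau,\tau+\sigma')$ have the
covariance and correlation coefficient
\be
Y=\tfrac12\bigl[R(\tau+\sigma')+R(\tau-\sigma)-R(\tau)
-R(\tau+\sigma'-\sigma)\bigr]\,,\qquad
\rho=\frac{Y}{\mu(\sigma)\mu(\sigma')}\,.
\ee
We introduce the even function
\be
g(\rho)=\frac{\arcsin\rho}{\rho}-1-\frac{\rho^2}6
=\sum_{n\ge2}g_n\rho^{2n}\,,\qquad
g_n=\frac{1}{4^n(2n+1)}\binom{2n}{n}\,,
\label{g}
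\ee
and the two functionals
\begin{align}
\Delta[A]&=\frac{\alpha^2}{2\pi}\,J\,,\qquad
J=\int_0^\infty\! d\sigma\,d\sigma'\,
\frac{e^{-\sigma-\sigma'}}{\mu(\sigma)\mu(\sigma')}
\int_{-\infty}^{\infty}\! d\tau\;g(\rho)\,,
\label{Delta}\\
\Lambda[A]&=\frac54\,\sup_{\sigma>0}\,\frac{2}{\pi R(\sigma)}
\int_0^\infty\! dE\,\frac{1-\cos E\sigma}{E^2A(E)}\;
\frac{\tilde A(E)-1}{A(E)}\,.
\label{Lambda}
\end{align}
As will be seen, $\Delta$ is the part of the second cumulant which no
quadratic action can absorb.

The main result is that {\it for every $\alpha>0$ and every such profile
function with finite $\Lambda$,}
\be
E_0\;\le\;{\cal E}[A]-\chi(\Lambda[A])\,\Delta[A]\,,\qquad
\chi(\Lambda)=2\,\frac{e^{-\Lambda}-1+\Lambda}{\Lambda^2}\,.
\label{main}
\ee
The function $\chi(\Lambda)=2\int_0^1d\epsilon\,(1-\epsilon)
e^{-\Lambda\epsilon}$ decreases from $\chi(0)=1$.

Let $A_\iso$ minimize Eq.~(\ref{Evar}), so that
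$E_0^\iso={\cal E}[A_\iso]$, and let $m^\star_\iso=A_\iso(0)$ be the
corresponding effective mass. We shall deduce from Eq.~(\ref{main}) that,
{\it for every $\alpha>0$,}
\be
E_0\;\le\;E_0^\iso-
\chi\Bigl(\tfrac54\bigl[1-1/m^\star_\iso\bigr]\Bigr)\,\Delta[A_\iso]
\;\le\;E_0^\iso-0.686\,\Delta[A_\iso]
\label{twothirds}
\ee
{\it and}
\be
E_0\;\le\;E_0^\iso-\frac{\alpha^2}{2500}\,.
\label{uniform}
\ee

\partno{3}
We prove Eq.~(\ref{main}) on a time lattice $t_j=j\beta/N$, $0\le j\le N$,
with ${\bf x}(0)=0$. The Coulomb potential is replaced by the bounded
function
\be
\Phi({\bf x})=\sqrt{\frac2\pi}\int_0^{1/\eta}\! du\;e^{-u^2{\bf x}^2/2}
\;\le\;\frac1{|{\bf x}|}\,,\qquad\eta>0\,.
\label{Phi}
\ee
Let $X=({\bf x}(t_1),\ldots,{\bf x}(t_N))$. Label the pairs $t_j<t_k$ by $e$,
and write ${\bf x}(t_k)-{\bf x}(t_j)=b_e\cdot X$ with $b_e\in\mathbb R^N$. In
this part $U$ stands for
\be
U(X)=\sum_e\kappa_e\,\Phi(b_e\cdot X)\,,\qquad
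\kappa_e=\frac{\alpha}{\sqrt2}\Bigl(\frac\beta N\Bigr)^2e^{-(t_k-t_j)}\,.
\ee
All matrices are symmetric $N\times N$ matrices and act in the same way on
the three Cartesian components. We denote by $C_0$ the covariance of the
trial process at the lattice times, and by $L_W^{-1}$ that of the Wiener
process.

Consider first a centered Gaussian measure with arbitrary covariance $C$.
Put $R_e=b_e\cdot Cb_e+\eta^2$ and
$\rho_{ee'}=b_e\cdot Cb_{e'}/\sqrt{R_eR_{e'}}$, so that $|\rho_{ee'}|<1$.
Gaussian integration and the substitution
$t=u\,[R_e/(1+u^2\,b_e\cdot Cb_e)]^{1/2}$ give
$\langle\Phi(b_e\cdot X)\rangle_C=\sqrt{2/(\pi R_e)}$ and
\be
\bigl\langle\Phi(b_e\cdot X)\,\Phi(b_{e'}\cdot X)\bigr\rangle_C
=\frac{2}{\pi\sqrt{R_eR_{e'}}}\int_0^1\!
\frac{dt\,dt'}{(1-\rho_{ee'}^2t^2t'^2)^{3/2}}
=\frac{2}{\pi\sqrt{R_eR_{e'}}}\,\frac{\arcsin\rho_{ee'}}{\rho_{ee'}}\,.
\label{twopoint}
\ee
The same formula holds with $\rho_{ee'}\to\lambda\rho_{ee'}$ for two copies
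$X,X'$ with cross-covariance $\lambda C$. By Mehler's formula \cite{Jan}, the
coefficient of $\lambda^k$ in $\langle U(X)U(X')\rangle$ is the squared norm
of the projection of $U$ on the Hermite polynomials of degree $k$.
Subtracting a quadratic form $q$ from $U$ leaves the projections with $k>2$
unchanged. Hence, for every such $q$,
\be
{\rm Var}_C(U-q)\;\ge\;F(C)\equiv\frac2\pi\sum_{e,e'}
\frac{\kappa_e\kappa_{e'}}{\sqrt{R_eR_{e'}}}\;g(\rho_{ee'})\,.
\label{F}
\ee

We now switch on the interaction while keeping the covariance equal to $C_0$.
For $0\le\epsilon\le1$ define
\be
\Gamma(\epsilon)=\min_{L>0}\Bigl\{\,\ln\!\int\! dX\,
e^{\,\epsilon U(X)-X\cdot LX/2}+\frac32\Tr LC_0\Bigr\}\,.
\label{Gamma}
\ee
The expression in braces is smooth and has a positive definite Hessian in
$L$. Since $U\ge0$, it diverges when $L$ becomes singular or large. The
minimizer $L(\epsilon)$ is therefore unique and smooth, with $L(0)=C_0^{-1}$.
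Inserting $L=L_W$ as a competitor at $\epsilon=1$ gives
\be
\ln\bigl\langle e^U\bigr\rangle_W\ge\Gamma(1)-\Gamma(0)-K\,,\qquad
K=\frac32\Tr h\bigl(L_W^{1/2}C_0L_W^{1/2}\bigr)\,.
\label{start}
\ee

Let $\langle\cdot\rangle_\epsilon$ denote the normalized measure in
Eq.~(\ref{Gamma}) at $L=L(\epsilon)$. Stationarity in $L$ says that its
covariance, averaged over the three components, is $C_0$. Stationarity also
gives $\Gamma'=\langle U\rangle_\epsilon$. A second differentiation gives
$\Gamma''={\rm Cov}_\epsilon(U,U-q)$ with $q=X\cdot L'(\epsilon)X/2$. The
mean of any fixed quadratic form of this type is independent of $\epsilon$,
so that ${\rm Cov}_\epsilon(q,U-q)=0$. Thus
\be
\Gamma''(\epsilon)={\rm Var}_\epsilon(U-q)\,.
\ee

Next expand $e^{\epsilon U}$ in powers of $U$ and insert Eq.~(\ref{Phi}). All
weights are positive. Therefore $\langle\cdot\rangle_\epsilon$ is a mixture
of centered Gaussians with covariances
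$C=(L(\epsilon)+\sum_iu_i^2\,b_{e_i}b_{e_i}^T)^{-1}$. If a bar denotes the
average over this mixture, then $\overline C=C_0$. A variance is at least the
mean of the conditional variances, and Eq.~(\ref{F}) yields
\be
\Gamma''(\epsilon)\ge\overline{F(C)}\,.
\label{Gamma2}
\ee

The function $F$ is not convex, so $\overline{F(C)}$ may be smaller than
$F(C_0)$. However, the fluctuations of $C$ which cause this loss also
increase $\Gamma'$. To quantify this, mark the values at $C_0$ by an index
$0$ and put
\be
w_e=\kappa_e\sqrt{\frac{2}{\pi R^0_e}}\,,\qquad r_e=\frac{R_e}{R_e^0}\,,\qquad
\varphi(r)=\frac1{\sqrt r}-\frac32+\frac r2\;\ge\;0\,.
\ee
Since $\overline{r_e}=1$, we have $\Gamma'(0)=\sum_ew_e$ and
\be
D(\epsilon)\equiv\Gamma'(\epsilon)-\Gamma'(0)
=\sum_ew_e\,\overline{\varphi(r_e)}\,.
\label{D}
\ee
Moreover
$F(C)=\sum_{e,e'}w_ew_{e'}\,g(\rho_{ee'})/\sqrt{r_er_{e'}}$. In part 4 we
show that, for $|\rho|,|\rho_0|<1$ and $r,r'>0$,
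\begin{align}
\frac{g(\rho)}{\sqrt{rr'}}\;\ge\;&g(\rho_0)
+g'(\rho_0)\bigl[\rho\sqrt{rr'}-\rho_0\bigr]
-\bigl[g(\rho_0)+\rho_0g'(\rho_0)\bigr]\Bigl[\frac{r+r'}2-1\Bigr]
\nonumber\\
&-\frac5{24}\,\rho_0^2\,\bigl[\varphi(r)+\varphi(r')\bigr]\,.
\label{lemma}
\end{align}
The combination $\rho_{ee'}\sqrt{r_er_{e'}}$ is linear in $C$ and has the
mean $\rho^0_{ee'}$. The second and third terms on the right therefore
average to zero. Together with Eqs.~(\ref{Gamma2}) and (\ref{D}) this gives
\be
D'(\epsilon)\ge F(C_0)-\Lambda_N\,D(\epsilon)\,,\qquad
\Lambda_N=\frac5{12}\,\max_e\sum_{e'}w_{e'}\,(\rho^0_{ee'})^2\,.
\ee
As $D(0)=0$, it follows that
$D(\epsilon)\ge F(C_0)(1-e^{-\Lambda_N\epsilon})/\Lambda_N$. One more
integration turns Eq.~(\ref{start}) into
\be
\ln\bigl\langle e^U\bigr\rangle_W\;\ge\;-K+\sum_ew_e
+\frac12\,\chi(\Lambda_N)\,F(C_0)\,.
\label{lattice}
\ee

It remains to remove the regulators. The matrix in $K$ has the eigenvalues
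of the operator $1/A$ restricted to step functions on $[0,\beta]$. Let
$\psi_j$ be orthonormal eigenfunctions of this restriction. Bessel's
inequality gives $\sum_j|\int dt\,e^{iEt}\psi_j(t)|^2\le\beta$, and $h$ is
convex. Hence
\be
K=\frac32\sum_jh\bigl(\langle\psi_j,A^{-1}\psi_j\rangle\bigr)
\le\frac32\sum_j\bigl\langle\psi_j,h(A^{-1})\psi_j\bigr\rangle\le\beta\,\Omega\,.
\ee
Now let $N\to\infty$ at fixed $\eta$ and $\beta$. The left side of
Eq.~(\ref{lattice}) converges by bounded convergence, and by Eq.~(\ref{Phi})
its limit is at most the logarithm in Eq.~(\ref{E0}). The sums on the right,
including those in $\Lambda_N$, are Riemann sums of continuous functions on
compact sets and converge uniformly. Setting $\eta=0$ and extending the
integration range can only increase the limit of $\Lambda_N$, so that
\be
\lim_{N\to\infty}\Lambda_N\le\frac5{12}\,\sup_\sigma\,
\frac{\alpha}{\sqrt\pi\,R(\sigma)}\int_0^\infty\! d\sigma'\,
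\frac{e^{-\sigma'}}{\mu^3(\sigma')}\int_{-\infty}^\infty\! d\tau\;Y^2
=\Lambda[A]\,.
\ee
In the last step we used Eq.~(\ref{Atilde}) and Parseval's relation
\be
\int_{-\infty}^\infty\! d\tau\;Y^2=\frac4\pi\int_0^\infty\! dE\,
\frac{(1-\cos E\sigma)(1-\cos E\sigma')}{E^4A^2(E)}\,.
\ee
Finally divide by $\beta$, and let $\eta\to0$ and $\beta\to\infty$. All
integrands are non-negative. By Fatou's lemma the lower limits of
$\sum_ew_e/\beta$ and $F(C_0)/(2\beta)$ are at least $-V$ and $\Delta[A]$.
This gives Eq.~(\ref{main}).

\partno{4}
We still have to establish Eq.~(\ref{lemma}). Its proof rests on the estimate
\be
k(\rho)\equiv\frac{2g'(\rho)^2}{g''(\rho)}-g(\rho)\;\le\;\frac{\rho^2}{12}\,,
\qquad0<\rho<1\,.
\label{k}
\ee
To verify it, put $c=\sqrt{1-\rho^2}$ and $y=1-c$. Differentiating $\rho g$
twice shows that
\be
\rho g'=B_1-g\,,\quad\rho^2g''=B_2+2g\,,\qquad
B_1=\frac{y^2(2+c)}{2c}\,,\quad B_2=\frac{y^2(1+2c)}{c^3}\,.
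\ee
The terms in $g^2$ then cancel, and Eq.~(\ref{k}) is equivalent to
\be
g\,\Bigl(4B_1+B_2+\frac{\rho^2}6\Bigr)+\frac{\rho^2}{12}\,B_2-2B_1^2\;\ge\;0\,.
\label{klinear}
\ee
The series $\rho^{-1}\arcsin\rho=\sum_{n\ge0}n!\,y^n/(2n+1)!!$ and
$\rho^2=2y-y^2$ give $g\ge\frac3{10}y^2+\frac2{35}y^3$. With this lower bound
for $g$, the left side of Eq.~(\ref{klinear}) becomes $y^3P(c)/(420c^3)$,
where
\be
P(c)=185-609c+346c^2+307c^3-21c^4+44c^5\,.
\ee
We have $P(\frac12)=\frac{87}{16}$, $P'(\frac12)=-\frac{59}2$ and
$P''\ge692$ on $[0,1]$. Therefore
$P\ge\frac{87}{16}-(\frac{59}2)^2/1384>0$, which proves Eq.~(\ref{k}).

In Eq.~(\ref{lemma}) put $s=\sqrt{rr'}$. Since $r+r'\ge2s$ and
$\varphi(r)+\varphi(r')\ge2\varphi(s)$, it suffices to treat $r=r'=s$. The
case $\rho_0=0$ is trivial, and by symmetry we may take $\rho_0>0$ and
$\rho\ge0$. Write $g_0=g(\rho_0)$ and $g_0'=g'(\rho_0)$, and define
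\be
M(s)=\max_{0\le\rho\le1}\bigl[\,g_0'\,\rho s-g(\rho)/s\,\bigr]\,.
\ee
As $g'$ increases from $0$ to $\infty$, the maximum is attained at the unique
solution $\rho(s)$ of $g'(\rho)=g_0's^2$. This solution increases with $s$,
and $\rho(1)=\rho_0$. Differentiation gives
\be
M'(s)=g_0'\Bigl[\rho+\frac{g(\rho)}{g'(\rho)}\Bigr]\,,\qquad
M''(s)=\frac{2k(\rho)}{s^3}\le\frac{\rho(s)^2}{6s^3}\,.
\label{Mder}
\ee
In particular $M(1)=\rho_0g_0'-g_0$ and $M'(1)=\rho_0g_0'+g_0$. The assertion
(\ref{lemma}) now takes the form
\be
T(s)\equiv M(s)-M(1)-M'(1)(s-1)\;\le\;\tfrac5{12}\,\rho_0^2\,\varphi(s)\,.
\label{T}
\ee

Let first $s=z^2\le1$, so that $\rho(s)\le\rho_0$. Integrating
Eq.~(\ref{Mder}) twice gives
\be
T(s)\le\frac{\rho_0^2}{12}\,\frac{(1-s)^2}{s}
=\frac{\rho_0^2}{12}\,\frac{2(1+z)^2}{(1+z)^2-1}\;\varphi(s)\,.
\ee
This proves Eq.~(\ref{T}) for $z\ge0.291$, where $(1+z)^2\ge5/3$. For smaller
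$z$ we use $M(s)\le g_0'\rho_0s$ instead. It gives
$T\le2g_0\le2g(1)\rho_0^2<0.81\rho_0^2$, while
$\frac5{12}\varphi(s)>0.82$ in this range.

For $s\ge1$ it is enough to show that
$T'(s)\le\frac5{24}\rho_0^2(1-s^{-3/2})$. Because $g'(\rho)/\rho^3$
increases, $\rho(s)\le\rho_0s^{2/3}$, and Eq.~(\ref{Mder}) gives
\be
T'(s)\le\tfrac14\,\rho_0^2\,(1-s^{-2/3})\,.
\ee
This settles $s\le8$, since $(1-s^{-2/3})/(1-s^{-3/2})$ increases and is
below $5/6$ at $s=8$. For $s\ge8$, the Cauchy--Schwarz inequality applied to
the series (\ref{g}) gives $g'^2\le\frac43gg''$. Hence the derivative of
$\rho+g/g'$ is at most $5/4$. Furthermore $2ng_n\le\frac3{10}$ implies
$g_0'\le\frac3{10}\rho_0^3/(1-\rho_0^2)$. Consequently
\be
T'(s)\le\tfrac54\,g_0'\,(1-\rho_0)\le\tfrac3{16}\,\rho_0^2
<\tfrac5{24}\,\rho_0^2\,(1-8^{-3/2})\,.
\ee
This completes the proof of Eq.~(\ref{lemma}), and with it that of
Eq.~(\ref{main}).

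\partno{5}
We apply the inequality to the best quadratic action, and first check that
this action exists. Since $h(x)>1/6$ for $x\le1/2$, the set where $A>2$ has
measure at most $4\pi\Omega$. Put $E_1=\max(2\pi/\sigma,24\pi\Omega)$. We
have $\cos E\sigma\le0$ on at least a third of the interval $[E_1,2E_1]$,
and also $A\le2$ on at least a sixth of it. Equation (\ref{R}) then gives
$R(\sigma)\ge1/(24\pi E_1)$, that is,
\be
1/\mu(\sigma)\le{\rm const}\cdot\bigl(\sigma^{-1/2}+\Omega^{1/2}\bigr)\,.
\label{apriori}
\ee
Hence $\Omega$ is bounded along a minimizing sequence. Take a subsequence for
which $1/A$ converges weakly-$*$ in $L^\infty$. Then $R$ converges pointwise,
$V$ converges by dominated convergence, and $\Omega$ is lower semicontinuous
by convexity. The limit is a minimizer $A_\iso$, and it obeys
$\tilde A_\iso=A_\iso$. If there are several minimizers, any one may be used.

Equation (\ref{Atilde}) shows that $1\le A_\iso(E)\le m^\star_\iso$. By
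Eq.~(\ref{R}), the supremum in Eq.~(\ref{Lambda}) is taken over averages of
$1-1/A_\iso$. Therefore
\be
\Lambda[A_\iso]\le\tfrac54\,(1-1/m^\star_\iso)\,,\qquad
\chi(\tfrac54)=0.6867\ldots\,,
\ee
and Eq.~(\ref{twothirds}) follows. The variational equation also says that
the optimal trial action cancels the Hermite component of degree two of $U$.
Thus $-\Delta[A_\iso]$ is the complete second-order cumulant correction to
$E_0^\iso$.

To obtain Eq.~(\ref{uniform}) we show that $J\ge3/800$ for {\it every}
profile function considered here. Write $J=\sum_{n\ge2}g_nJ_{2n}$, where
$J_p$ is the integral in Eq.~(\ref{Delta}) with $\rho^p$ in place of
$g(\rho)$. We abbreviate $R=R(\sigma)$, $R'=R(\sigma')$ and
\be
\bar R=\int_0^\infty\! d\sigma\,e^{-\sigma}R(\sigma)\,,\qquad
Q=\int_0^\infty\! d\sigma\,e^{-2\sigma}R(\sigma)\,.
\ee
The left ends of the two time intervals are separated by $\tau$, and the
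right ends by $\tau'=\tau+\sigma'-\sigma$.

For $J_4$ we use configurations in which one pair of ends is close. Time
reversal interchanges $|\tau|$ and $|\tau'|$, and exchanging the two intervals
reverses the signs of $\tau$ and $\tau'$. Hence $J_4$ is four times the
contribution of the region $0<\tau<|\tau'|$. At fixed $\tau$ this region
omits only the strip $0\le\sigma-\sigma'\le2\tau$. Over the whole quadrant we
have, using $A\ge1$,
\be
\int_0^\infty\! d\sigma\,d\sigma'\,e^{-\sigma-\sigma'}\,Y
=\frac1\pi\int_0^\infty\! dE\,\frac{\cos E\tau}{(1+E^2)A(E)}
\;\ge\;\frac{\bar R-\tau}2\,,
\ee
because the integral equals $\bar R/2$ at $\tau=0$. The strip contributes at
most $2\tau Q$, by $|Y|\le\sqrt{RR'}$ and the Cauchy--Schwarz inequality at
fixed $\sigma-\sigma'$. The integral $I(\tau)$ of $e^{-\sigma-\sigma'}Y$ over
the rest of the quadrant is therefore at least $[\bar R-(1+4Q)\tau]/2$. On
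that same set H\"older's inequality gives
\be
I(\tau)^4\le\Bigl[\int e^{-\sigma-\sigma'}\frac{Y^4}{(RR')^{5/2}}\Bigr]
\Bigl[\int e^{-\sigma-\sigma'}(RR')^{5/6}\Bigr]^3 ,
\ee
and the last factor is at most $\bar R^5$ by Jensen's inequality. Integrating
over $0<\tau<\bar R/(1+4Q)$, we find
\be
J_4\ge\frac1{20\,(1+4Q)}\,.
\label{J4}
\ee

For the higher terms we use configurations in which both pairs of ends are
close. Fix $\sigma$, use $\tau$ and $\tau'$ as variables, and keep only
$t\equiv(|\tau|+|\tau'|)/R<1$. Since $R\le\sigma$, the two increments differ
by increments over two disjoint intervals of total length $tR$. Their
difference thus has variance $R+R'-2Y\le tR$. With $\lambda^2=R'/R$ this reads
$2\lambda\rho\ge\lambda^2+(1-t)$. The inequality of arithmetic and geometric
means with the weights $(p\pm1)/(2p)$ now gives
\be
\frac{\rho^p}{\lambda}\ge
\frac{(1-t)^{(p-1)/2}}{(1+1/p)^{(p+1)/2}(1-1/p)^{(p-1)/2}}
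\ge\Bigl(1-\frac1p\Bigr)(1-t)^{(p-1)/2}\,,
\ee
where the denominator was bounded by $e^{1/p}$. The retained region is
symmetric under $(\tau,\tau')\to(-\tau,-\tau')$. Hence
$e^{-\sigma'}=e^{-\sigma}e^{\tau-\tau'}$ may be replaced by $e^{-\sigma}$ in
a lower bound. With the area element $4R^2t\,dt$ we obtain
\be
J_p\ge\Bigl(1-\frac1p\Bigr)\frac{16\,Q}{(p+1)(p+3)}\,.
\ee
The terms $p=6,8,10$, with $g_3=\frac5{112}$, $g_4=\frac{35}{1152}$ and
$g_5=\frac{63}{2816}$, contribute more than
$(0.0094+0.0042+0.0022)\,Q$ to $J$, which exceeds $3Q/200$. Adding
Eq.~(\ref{J4}) with $g_2=\frac3{40}$ yields
\be
J\ge\frac3{800}\Bigl[\frac1{1+4Q}+4Q\Bigr]\ge\frac3{800}\,.
\ee
Since $0.686\cdot3/(1600\pi)>1/2500$, Eq.~(\ref{uniform}) is proved.

Table 1 combines this result with published values. In Ref.~\cite{RS} the
largest value of $(E_0^F-E_0^\iso)/\alpha^2$ is $3.1\cdot10^{-4}$, reached at
$\alpha=5$. Even the simple bound (\ref{uniform}) therefore more than doubles
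the improvement on Feynman's energy at every coupling tabulated there.

\begin{table}[htb]
\begin{center}
\begin{tabular}{|r||r|r|r|c||l|}\hline
$\alpha$ & $E_0^F$~~~ & $E_0^\iso$~~ & Eq.~(\ref{uniform}) & gain ratio &
Monte Carlo\\ \hline
 1 & $-1.0130$  & $-1.0133$  & $-1.0137$  & 2.5 & $-1.0166(5)$\\
 3 & $-3.1333$  & $-3.1360$  & $-3.1396$  & 2.4 & $-3.168(1)$\\
 5 & $-5.4401$  & $-5.4478$  & $-5.4578$  & 2.3 & $-5.553(3)$\\
 7 & $-8.1127$  & $-8.1244$  & $-8.1440$  & 2.7 & $-8.310(3)$\\
 9 & $-11.4858$ & $-11.4951$ & $-11.5275$ & 4.5 & $-11.725(7)$\\
11 & $-15.7098$ & $-15.7163$ & $-15.7647$ & 8.5 & $-16.07(1)$\\
15 & $-26.7249$ & $-26.7285$ & $-26.8185$ & 26  & $-27.26(4)$\\ \hline
\end{tabular}
\end{center}
\caption{Upper bounds on the polaron energy. Columns 2 and 3 are from
Ref.~\cite{RS}, and the last column is from Ref.~\cite{Hahn}. Column 4 is
column 3 minus $\alpha^2/2500$. The gain ratio is its distance from $E_0^F$
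divided by that of $E_0^\iso$.}
\end{table}

The full inequality is considerably stronger, as its two limits show. For
$\alpha\to0$, Eqs.~(\ref{Atilde}) and (\ref{apriori}) give
$m^\star_\iso=1+{\cal O}(\alpha)$. Hence $\chi\to1$ and
$R(\sigma)\to|\sigma|$. By Fatou's lemma the lower limit of $J$ is at least
its value for $A=1$. For that profile, Eq.~(\ref{twopoint}) shows that
Eq.~(\ref{Delta}) with $g+\rho^2/6$ in place of $g$ is half the Wiener
variance of $U$ per unit time. This is the second-order perturbative energy
$a\alpha^2$. For $x=\sigma'/\sigma\le1$ one has
$\int d\tau\,\rho^2/\sqrt{\sigma\sigma'}=\sqrt x\,(1-x/3)$, so the term
$\rho^2/6$ contributes to $a$ the amount
\be
\frac1{12\pi}\int_0^1\!\frac{2\,dx}{(1+x)^2}\,\sqrt x\,\Bigl(1-\frac x3\Bigr)
=\frac1{12}-\frac2{9\pi}=a_\iso\,.
\ee
Thus $\Delta[1]=(a-a_\iso)\alpha^2$, and the first bound in
Eq.~(\ref{twothirds}) is
\be
-\alpha-0.0159196\ldots\,\alpha^2+o(\alpha^2)\,.
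\ee
It contains the exact second-order coefficient, which no quadratic action
reproduces.

For $\alpha\to\infty$ we insert $A=1+v^2/E^2$ with $v=4\alpha^2/(9\pi)$ into
Eq.~(\ref{main}). Then $\Omega=3v/4$ and $R=(1-e^{-v|\sigma|})/v$, so that
${\cal E}[A]\le-\alpha^2/(3\pi)$. Using
$(1-e^{-x})^{-3/2}\le1+{\rm const}\cdot x^{-3/2}$ in Eq.~(\ref{Atilde}) gives,
uniformly in $E$,
\be
\frac{\tilde A-1}{A}\le\frac{v^2}{E^2+v^2}
\Bigl[1+\frac{{\rm const}}v\sqrt{\frac Ev}\,\Bigr]
=\frac{v^2}{E^2+v^2}+{\cal O}\Bigl(\frac1v\Bigr)\,.
\ee
In addition,
\be
\frac2\pi\int_0^\infty\! dE\,\frac{v^2(1-\cos E\sigma)}{(E^2+v^2)^2}
=\frac{1-(1+v\sigma)e^{-v\sigma}}{2v}\le\frac{R(\sigma)}2\,.
\ee
Therefore $\Lambda\le5/8+{\cal O}(\alpha^{-2})$, and $\chi(5/8)>0.8205$. For
fixed $\sigma\ne\sigma'$ there are four values $\tau_j$ of $\tau$ at which an
end of one interval meets an end of the other. At $\tau=\tau_j+x/v$ we have
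$|\rho|\to e^{-|x|}/2$. Fatou's lemma then gives
\be
\liminf_{\alpha\to\infty}J\ge8\int_0^{1/2}\!\frac{d\rho}\rho\,g(\rho)
=4\sum_{n\ge2}\frac{g_n}{n\,4^n}>0.01044\,.
\ee
The strong-coupling coefficient of the bound (\ref{main}) is consequently
larger than
\be
\frac1{3\pi}+0.8205\cdot\frac{0.01044}{2\pi}>0.10746\,.
\ee
This removes more than half of the difference between $\bar a_\iso$ and the
exact $\bar a$.

\partno{6}
To summarize, most of the second cumulant can be added to Feynman's
variational energy at the optimal quadratic action without losing the bound
property. The price is the factor $\chi$, which exceeds $2/3$ at all
couplings and tends to one at weak coupling. The resulting bound lies below
the best quadratic one by at least $\alpha^2/2500$ for every $\alpha$. The
proof of Eq.~(\ref{main}) uses only that the retardation is positive and that
the potential is a positive superposition of Gaussians. It therefore carries
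over to several phonon branches.

The result has limitations. First, the constant in Eq.~(\ref{uniform}) is not
optimal: the full inequality gains about eight times as much at weak coupling
and more than three times as much at strong coupling. Second, the triple
integral (\ref{Delta}) has not been evaluated numerically at intermediate
coupling. We therefore make no comparison with the numerically optimized wave
functions of Refs.~\cite{Lar,DeF}. Third, the strong-coupling coefficient
derived here remains below Pekar's, so that his trial state is preferable at
very large $\alpha$. Finally, the argument is confined to the energy and
gives no bound on the effective mass.

\end{document}
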